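\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\sN}{\mathsf N}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\st}{\mathsf{st}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Confidence sequences are complete\\for heavy-tailed sequential experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

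\begin{document}
\maketitle

\begin{abstract}
A Catoni-style confidence sequence locates one mean from finite-variance data about as fast as is possible from Gaussian data. We determine what remains of this in an arbitrary adaptive experiment, with any set of arms, any model for their means and any decision to be made. The noise is only assumed to be a martingale difference sequence with bounded conditional $p$th moment, $1<p\le2$; let $q=p/(p-1)$. First, confidence sequences are \emph{complete}. Every procedure can be replaced, at a polylogarithmic cost in sample size or regret, by one that sees only confidence intervals for single arms and uses nothing about them except that they cover. The sample complexity of every such problem is therefore, up to logarithms, a query complexity in which an interval of radius $\eps$ costs $\eps^{-q}$. Second, we find the worst-case price of heavy tails. A problem solvable with $N$ Gaussian observations is solvable with $\mathcal O(N^{(q+1)/2})$ heavy-tailed ones, and this order is attained. For models with $2^D$ elements the worst case is $N^{q/2}\min\{\sqrt N,D\}$, up to logarithms. In particular, finite variance is not as good as Gaussian noise. Up to logarithms, it can turn $N$ samples into $N^{3/2}$, even for best-arm identification with polynomially many arms, and regret $\sqrt T$ into $T^{2/3}$.
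\end{abstract}

\section{Introduction}

Consider an experimenter who chooses, one after another, which of many unknown means to measure. At time $t$ she pulls an arm $A_t$ and observes
\begin{equation}
X_t=f(A_t)+\text{noise},
\end{equation}
where $f$ belongs to a known class $\cM$. Eventually she stops and announces a decision. A/B testing, best-arm identification, structured bandits and zeroth-order optimization all have this form.

The case of one arm is well understood. With Gaussian noise, an interval of radius $\eps$ and coverage $1-\alpha$ takes about $\eps^{-2}\log(1/\alpha)$ observations. Catoni \cite{catoni} showed that a variance bound suffices for the same conclusion. Wang and Ramdas \cite{wr} turned his intervals into confidence sequences (CSs), which remain valid under continuous monitoring and martingale dependence. Following \cite{chen}, they also treated noise with only a $p$th moment, $1<p\le2$, for which the sample size is of order
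\begin{equation}\label{eq:one}
\eps^{-q}\log(1/\alpha),\qquad q=\frac p{p-1}.
\end{equation}

Their paper ends by proposing these CSs as the tool for heavy-tailed bandits and related problems. Robust estimates of means do underlie the known results for multi-armed bandits \cite{bcl,ajk}, linear bandits \cite{shao,tsj} and contextual bandits \cite{ye}. For multi-armed and linear bandits, finite variance is known to give the Gaussian minimax rate up to logarithms. Each of these works treats one model, and two general questions remain.
\begin{enumerate}
\item Is anything lost by reducing heavy-tailed data to confidence intervals?
\item Can every Gaussian guarantee be recovered under finite variance, and if not, how much can be lost?
\end{enumerate}

We answer both for all problems at once. The answer to the first is no, up to logarithms (Theorem~\ref{thm:complete}). Imagine an oracle that sells, for the price $\eps^{-q}$, an adversarially placed interval of radius $\eps$ around the mean of any arm. By \eqref{eq:one}, the data can imitate this oracle. We show that the oracle can also imitate the data, accurately enough to run any procedure that is valid under the moment assumption. The two models therefore have the same complexity for every problem.

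The answer to the second is also no, and the worst loss is a power of the sample size that we determine (Theorems~\ref{thm:upper} and~\ref{thm:lower}). Table~\ref{tab} collects the rates. Taken together, the results show that confidence intervals exhaust what can be guaranteed from finite-variance data, while they can be polynomially wasteful for Gaussian data.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
 & Gaussian & Finite variance & Finite $p$th moment\\
\midrule
One mean, to accuracy $N^{-1/2}$ \cite{catoni,chen,wr} & $N$ & $N$ & $N^{q/2}$\\
Regret with a fixed number of arms \cite{bcl} & $\sqrt T$ & $\sqrt T$ & $T^{1/p}$\\
\midrule
Worst problem (Corollary~\ref{cor:price}) & $N$ & $N^{3/2}$ & $N^{(q+1)/2}$\\
Worst problem, $|\cM|\le2^D$ (Corollary~\ref{cor:price}) & $N$ & $N\min\{\sqrt N,D\}$ & $N^{q/2}\min\{\sqrt N,D\}$\\
Worst regret (Corollary~\ref{cor:regret}) & $\sqrt T$ & $T^{2/3}$ & $T^{p/(2p-1)}$\\
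\bottomrule
\end{tabular}
\caption{Sample sizes and regrets, with logarithms suppressed. In the last three rows the Gaussian column is the hypothesis, and the other entries are matching upper and lower bounds.}
\label{tab}
\end{table}

Several ingredients come from elsewhere. Oracles with adversarial error go back to statistical queries \cite{kearns}, and oracles whose price depends on precision to \cite{plaskota}. Our imitation of the data is the randomized debiasing of McLeish \cite{mcleish} and Rhee and Glynn \cite{rg}, which has been used to design optimization algorithms \cite{asi}. Hiding a signal behind a rare event is the usual device in lower bounds for particular problems \cite{ny,bcl,arjevani}, and may be seen as a one-scale version of that imitation. Our hard instances adapt examples of Gavinsky, Lee, Santha and Sanyal \cite{glss} and of Ben-David and Blais \cite{bb} from query complexity. A gap between light tails and finite variance is known for a different task, high-accuracy sampling \cite{ccdr}. The closest general theory is that of the decision-estimation coefficient \cite{dec}, whose upper and lower bounds differ by a factor of order $\log|\cM|$. To our knowledge, neither the equivalence nor the worst-case rates in Table~\ref{tab} were known.

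\section{Problem set-up and notations}

A \emph{problem} consists of a set of arms $\cA$, a class $\cM$ of functions $f:\cA\to[-1,1]$, a set of decisions and, for each $f\in\cM$, a subset of acceptable decisions. In \emph{best-arm identification} the acceptable decisions are the maximizers of $f$. An \emph{algorithm} chooses arms adaptively, may randomize, and outputs a decision at a stopping time. All spaces are standard Borel and all rules measurable.

The observations come from an \emph{environment}, a randomized mechanism with memory that knows $f$ and sees the arms pulled. Let $\cF_{t-1}$ record everything that has happened up to and including the choice of $A_t$. We impose the assumptions of \cite{wr} on each pull.

\begin{assumption}\label{as:mean}
For all $t$, $\;\E[X_t\mid\cF_{t-1}]=f(A_t)$.
\end{assumption}
\begin{assumption}\label{as:mom}
For all $t$, $\;\E[\,|X_t-f(A_t)|^p\mid\cF_{t-1}]\le1$.
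\end{assumption}

An environment is \emph{stationary} if each arm yields i.i.d.\ observations from a fixed law, independently of the past. The \emph{sample complexity} $\sN_p(\delta)$ is the infimum of all $N$ for which some algorithm, for every $f\in\cM$ and every environment, makes at most $N$ pulls in expectation and errs with probability at most $\delta$. Restricting to stationary environments defines $\sN_p^\st(\delta)\le\sN_p(\delta)$. A \emph{Gaussian algorithm} is only required to work when the noise is i.i.d.\ $\mathcal N(0,1)$.

\begin{definition}[Interval oracle]
An interval oracle is a randomized mechanism with memory that knows $f$. On a query $(a,\eps)\in\cA\times(0,1]$ it returns any number $m$ with $|m-f(a)|\le\eps$. The query costs $\eps^{-q}$. The oracle is stationary if the law of $m$ depends only on $(a,\eps)$ and not on the past.
\end{definition}

An \emph{interval algorithm} interacts with such an oracle. We define $\sQ_p(\delta)$ and $\sQ_p^\st(\delta)$ like $\sN_p(\delta)$ and $\sN_p^\st(\delta)$, with oracles in place of environments and total cost in place of the number of pulls. An interval algorithm must succeed wherever the intervals are placed, so coverage is all that it can rely on.

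Unless stated otherwise, $1<p\le2$, so that $q\ge2$. We often use $(p-1)(q-1)=1$ and $p(q-1)=q$. The positive constants $c,C$ depend only on $p$ and may change from line to line.

\section{Intervals via Catoni supermartingales}

One direction of the equivalence is a form of the results in \cite{catoni,chen,wr}. Let
\[
\phi(x)=\operatorname{sgn}(x)\log(1+|x|+|x|^p/p).
\]

\begin{lemma}[Catoni interval]\label{lem:catoni}
Let $\eps\in(0,1]$, $\beta\in(0,1/2]$ and $\lambda=(\eps/2^{p+1})^{q-1}$. Pull an arm $a$ a total of $\lceil C\eps^{-q}\log(2/\beta)\rceil$ times, and let $\widehat m$ be the zero of $m\mapsto\sum_i\phi(\lambda(X_i-m))$, the sum running over these pulls. Conditionally on the past, $|\widehat m-f(a)|\le\eps$ with probability at least $1-\beta$.
\end{lemma}

All proofs are in Appendix~\ref{sec:pf}. Applying the lemma with radii $\eps_0,\eps_0/2,\eps_0/4,\dots$ and taking a union bound gives a CS for $f(a)$ whose width halves at each stage.

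\section{Intermezzo: review of randomized debiasing}

The other direction must produce an unbiased observation from intervals that may all be biased. The method of \cite{mcleish,rg} follows a convergent sequence for a random number of steps and reweights its increments. We tune it so that the moment and the cost are spread evenly over the scales. For an integer $L\ge1$, put
\begin{equation}\label{eq:tune}
\eps_j=\frac{2^{-j}}{6(L+1)^{1/p}},\qquad \pi_j=2^{-qj},\qquad 0\le j\le L.
\end{equation}

\begin{lemma}[One observation from one confidence sequence]\label{lem:debias}
Let $m_0,\dots,m_L$ be random variables with $|m_j-\mu|\le\eps_j$ for $j<L$ and $m_L=\mu$. Let $J\in\{0,\dots,L\}$ be independent of them, with $\Pr[J\ge j]=\pi_j$. Then
\begin{equation}\label{eq:X}
X=m_0+\sum_{j=1}^J\frac{m_j-m_{j-1}}{\pi_j}
\end{equation}
satisfies $\E X=\mu$ and $\E|X-\mu|^p\le1$. Moreover, $\sum_{j<L}\pi_j\eps_j^{-q}\le6^q(L+1)^q$.
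\end{lemma}

The last sum is the expected cost of the intervals that are actually inspected. The exact value $m_L$ is not for sale, but it is needed only with probability $2^{-qL}$. The exponent $q$ matters on both sides: it is the price of an interval in \eqref{eq:one}, and it is the rate at which Assumption~\ref{as:mom} lets us ignore fine scales.

\section{Completeness of confidence sequences}

Take any algorithm that is valid under Assumptions~\ref{as:mean} and~\ref{as:mom}. Whenever it asks for an observation of an arm, run a CS on that arm for a random number of halvings and hand it the number \eqref{eq:X}. However the intervals are placed, the algorithm faces a legitimate environment, so its guarantee applies.

\begin{theorem}[Completeness]\label{thm:complete}
For every problem and all $\delta,\alpha\in(0,1/2)$,
\begin{align}
\sN_p(\delta+2\alpha)&\le C\,\sQ_p(\delta)\,\log\frac{2+\sQ_p(\delta)}{\alpha},\label{eq:NQ}\\
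\sQ_p(\delta+\alpha)&\le C\,\sN_p(\delta)\,\log^q\frac{2+\sN_p(\delta)}{\alpha}.\label{eq:QN}
\end{align}
The same inequalities relate $\sN_p^\st$ and $\sQ_p^\st$.
\end{theorem}

Nothing here depends on the number of arms, the dimension, or the structure of $\cM$. Inequality \eqref{eq:QN} says in particular that every lower bound against adversarial intervals is a lower bound for heavy-tailed data.

The transformation pulls only the arms that the original algorithm requests, so it also preserves regret, instance by instance. For an algorithm $\mathsf A$, let $R_T(\mathsf A,f)$ be the supremum, over environments with mean function $f$, of $\E\sum_{t\le T}(\sup f-f(A_t))$.

\begin{corollary}\label{cor:inst}
For every $T\ge2$ and every algorithm $\mathsf A$, there is an algorithm $\mathsf A'$ that accesses the data only through the intervals of Lemma~\ref{lem:catoni} and satisfies
\[
R_T(\mathsf A',f)\le C(\log T)^{q+1}R_T(\mathsf A,f)+4\qquad\text{for all }f\in\cM.
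\]
\end{corollary}

\section{Upper bounds via simulation of Gaussian experiments}

We now ask how large $\sN_p$ can be when the Gaussian problem is easy. There are two ways to reuse a Gaussian algorithm. The first supplies it with averaged, clipped and perturbed observations. The second runs it on a guess for $f$, and buys intervals only to test the guess on the arms that it would pull. The latter combines the halving algorithm \cite{littlestone} with the reference-model argument of \cite{dec}.

\begin{theorem}[Transfer]\label{thm:upper}
Suppose that a Gaussian algorithm makes at most $N\ge1$ pulls and errs with probability at most $\delta$. Let $\alpha\in(0,1/2)$.
\begin{enumerate}
\item[(a)] $\sN_p(\delta+\alpha)\le CN(N/\alpha^2)^{(q-1)/2}$.
\item[(b)] If $\cM$ is finite and $D_1=1+\log_2|\cM|$, then
\[
\sQ_p(\delta+2\alpha)\le C\,D_1\,(N/\alpha^2)^{q/2}\,\log^2(N/\alpha)\,\log(D_1/\alpha).
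\]
\end{enumerate}
\end{theorem}

Both methods look wasteful. The next section shows that, in the worst case, the better of the two is optimal.

\section{Lower bounds}

Take $n$ arms with means $bx_1,\dots,bx_n$, where $x\in\{\pm1\}^n$ and $b$ is a little larger than $n^{-1/2}$. Pull each once under Gaussian noise and record the signs $y$. Each sign is slightly informative, and $\ip yx$ is of order $bn$, which is above the level $\sqrt n$ reached by chance.

A heavy-tailed arm can instead return $0$ almost always, and reveal $x_i$ with probability about $b^q$. For $p=2$ the total information is comparable, but it falls on very few coordinates. To beat chance one now needs about $\sqrt n$ revealed signs, and hence $\sqrt n\,b^{-q}$ pulls.

\begin{theorem}[The price of heavy tails]\label{thm:lower}
Let $p>1$, where $p>2$ is allowed, and let $n\ge C$.
\begin{enumerate}
\item[(a)] There is a problem that $n$ Gaussian pulls solve with error at most $1/10$, and for which
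\[
\sN_p^\st(1/3)\ge c\,n^{(q+1)/2}.
\]
\item[(b)] For each $D\ge C\log^2n$, there is a best-arm identification problem with $|\cM|\le2^D$ that $n$ Gaussian pulls solve with error at most $1/10$, and for which
\[
\sN_p^\st(1/3)\ge c\,(n/\log n)^{q/2}\min\{\sqrt n,\;D/\log n\}.
\]
\item[(c)] There is a best-arm identification problem with at most $n^C$ arms that $Cn\log^2n$ Gaussian pulls solve with error at most $1/10$, and for which
\[
\sN_p^\st(1/3)\ge c\,\sqrt n\,(n/\log n)^{q/2}.
\]
\end{enumerate}
\end{theorem}

The examples of \cite{glss,bb} use the weakly correlated string $y$ as an answer or as an address in a table. Parts (a) and (b) do the same. Such a table has $2^n$ entries, so the loss is only logarithmic in its size. Part (c) replaces it by a hidden graph of polynomial size, which makes the loss polynomial in the number of arms.

Since $q>1$ for every finite $p$, no fixed number of moments restores the Gaussian sample size. For $p\le2$ the bounds meet those of the previous section.

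\begin{corollary}\label{cor:price}
Consider the problems that $N\ge C$ Gaussian pulls solve with error at most $1/10$. The supremum of $\sN_p(1/3)$ over them lies between $cN^{(q+1)/2}$ and $CN^{(q+1)/2}$. Over those with $|\cM|\le2^D$, where $D\ge C\log^2N$, it equals
\[
N^{q/2}\min\{\sqrt N,D\}
\]
up to a factor polylogarithmic in $N$. The same holds for $\sN_p^\st(1/3)$.
\end{corollary}

\begin{corollary}\label{cor:regret}
Suppose that, for every horizon $N$, some Gaussian algorithm has regret at most $B\sqrt N$ on $\cM$ with probability $0.9$. Then, for every $T$, some algorithm has regret at most $CB\,T^{p/(2p-1)}$ with probability $0.8$ in every environment.

Conversely, for every $T\ge C$ there is a class $\cM$ with the following two properties. One Gaussian algorithm has expected regret at most $C\sqrt{t\log T}$ at all times $t\le T$. Every algorithm has expected regret at least $c\,T^{p/(2p-1)}$ at time $T$, for some $f\in\cM$ and some stationary environment.
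\end{corollary}

\begin{remark}\normalfont
Take $p=2$ in Theorem~\ref{thm:lower}(b). For every arm and every pair $f,f'\in\cM$, the Hellinger distance between the two laws of an observation has the same order under Gaussian noise and under the noise used in the proof. Hence no complexity measure that depends on the noise only through the order of these distances can determine sample complexity more accurately than the factor $\min\{\sqrt N,\log|\cM|\}$, up to logarithms.
\end{remark}

\section{Discussions and extensions}

\subsection{Gaussian data are worth more than their intervals}

An interval of radius $\eps$ costs about $\eps^{-2}$ pulls under Gaussian noise too. By \eqref{eq:NQ}, however, any interval algorithm also works under finite variance. On the instances of Theorem~\ref{thm:lower}(a) and (c) it must therefore spend $n^{3/2}$, up to logarithms, where about $n$ Gaussian pulls suffice. So Theorem~\ref{thm:complete} has no Gaussian analogue. It also explains when a Gaussian rate survives under finite variance: up to logarithms, exactly when an interval algorithm attains it.

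\subsection{Vector observations}

Theorem~\ref{thm:complete} holds when $f$ and $X_t$ take values in a separable Hilbert space, with norms in place of absolute values. Its proof does not use the boundedness of $f$, and Lemma~\ref{lem:debias} is unchanged. Only Lemma~\ref{lem:catoni} needs a substitute, which is given in Appendix~\ref{sec:pf}. Taking $f$ to be a gradient shows that a stochastic gradient oracle with bounded variance is equivalent, up to logarithms, to an inexact gradient oracle whose $\eps$-accurate answers cost $\eps^{-2}$. This holds for every class of objectives and every notion of solution, provided that each query receives fresh noise.

\subsection{Problems with a single gap}

Suppose that $\cM\subseteq\{\pm\Delta\}^K$. A query with $\eps\ge\Delta$ can be answered by $0$, and one with $\eps<\Delta$ reveals a sign. Thus $\sQ_p(\delta)=\sQ_p^\st(\delta)=\Delta^{-q}\mathsf R(\delta)$, where $\mathsf R$ is the ordinary randomized query complexity of the problem, measured by the expected number of signs read. Theorem~\ref{thm:complete} then gives the heavy-tailed sample complexity of every such problem in terms of $\mathsf R$. In particular, martingale dependence costs only logarithms for these problems.

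\subsection{Importing lower bounds}

As an illustration of \eqref{eq:QN}, consider the minimization of a convex function from its values. Risteski and Li \cite{rl} showed that adversarial errors somewhat larger than $\Delta/d$ can prevent polynomially many queries from finding a $\Delta$-minimizer. Theorem~\ref{thm:complete} converts this phenomenon into a statistical bound.

\begin{proposition}\label{prop:convex}
Let $d\ge C$ and $d^{-10}\le\Delta\le1/d$. For the problem of finding a $\Delta$-minimizer of a convex function from the unit ball of $\mathbb R^d$ to $[-1,1]$,
\[
\sN_p^\st(1/3)\ge(d/\Delta)^q/(\log d)^C.
\]
\end{proposition}

For linear functions, $d$ queries of radius $\Delta/(2\sqrt d)$ suffice, at a cost of order $d^{1+q/2}\Delta^{-q}$. So the convex problem is polynomially harder than the linear one for every $p<2$.

\section{Concluding remarks}

Under the assumptions of \cite{wr}, the noise in a sequential experiment can be replaced by a price list for confidence intervals. In this sense Catoni-style confidence sequences are the right tool for every problem of this kind. Their agreement with Gaussian performance for a single mean does not extend to all problems, and $(q+1)/2$ is the exact worst-case exponent.

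The results have limits. We do not know the best power of the logarithm in Theorem~\ref{thm:complete}, and the theorem needs the ability to pull an arm repeatedly, which contextual problems may lack. It does not evaluate $\sQ_p$ for a given model. For $p>2$ we have proved only the lower bounds. Finally, the instances of Theorem~\ref{thm:lower} were built for the purpose, and it would be interesting to find a model in common use that pays a polynomial price for finite variance.

\appendix
\section{Omitted proofs and additional propositions}\label{sec:pf}

We use the inequality of von Bahr and Esseen \cite{vbe}: martingale differences $\xi_i$ satisfy
\begin{equation}\label{eq:vbe}
\E\Big|\sum_i\xi_i\Big|^p\le2\sum_i\E|\xi_i|^p,\qquad 1\le p\le2.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:catoni}]
Put $u=|x|^p/p$. Then $(1+u)^2\ge1+x^2$. Indeed, $2u\ge x^2$ if $|x|\le1$, and otherwise Young's inequality gives $1+u\ge|x|+1/2$. It follows that $e^{\pm\phi(x)}\le1\pm x+|x|^p/p$ for all $x$.

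Let $\mu=f(a)$. The conditional $p$th moment of $X_i-\mu-\eps$ is at most $2^p$, so
\[
\E\big[e^{\phi(\lambda(X_i-\mu-\eps))}\mid\cF_{i-1}\big]\le1-\lambda\eps+2^p\lambda^p=1-\lambda\eps/2.
\]
If $\widehat m>\mu+\eps$, then $\sum_i\phi(\lambda(X_i-\mu-\eps))>0$. After $s$ pulls, Markov's inequality bounds the probability of this by $e^{-s\lambda\eps/2}=e^{-cs\eps^q}$. The lower tail is symmetric.
\end{proof}

In a Hilbert space we use a median of means instead. Inequality \eqref{eq:vbe} remains true there. To see this, apply it to $\ip g{\xi_i}$ for an independent isonormal process $g$, and note that $\E|\ip gv|^p$ is a fixed multiple of $\|v\|^p$. So the average of $C\eps^{-q}$ pulls is within $\eps/3$ of $f(a)$ with conditional probability at least $3/4$. Form $C\log(2/\beta)$ such averages. By Azuma's inequality, more than half of them are that close, with probability at least $1-\beta$. On this event some average is within $2\eps/3$ of more than half of the averages, and any such average is within $\eps$ of $f(a)$.

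\begin{proof}[Proof of Lemma~\ref{lem:debias}]
Given $m_0,\dots,m_L$, the expectation of \eqref{eq:X} telescopes to $m_L=\mu$. Since $|m_j-m_{j-1}|\le3\eps_j$ and $2^{q-1}\ge2$, on the event $\{J=j\}$ we have
\[
|X-\mu|\le3\eps_0\sum_{i=0}^j2^{(q-1)i}\le6\eps_0\,2^{(q-1)j}.
\]
Using $p(q-1)=q$,
\[
\E|X-\mu|^p\le\sum_{j=0}^L2^{-qj}(6\eps_0)^p\,2^{qj}=(L+1)(6\eps_0)^p=1.
\]
Finally, $\pi_j\eps_j^{-q}=\eps_0^{-q}=6^q(L+1)^{q-1}$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
\emph{Inequality \eqref{eq:NQ}.} Let $\mathsf B$ be an interval algorithm with expected cost at most $Q$ and error at most $\delta$. Halt it before any query that would take its total cost above $(Q+2)/\alpha$. By Markov's inequality this adds at most $\alpha$ to its error. Answer its queries by Lemma~\ref{lem:catoni} with $\beta=\alpha^2/(Q+2)$.

Fix $f$ and an environment. Consider the oracle that computes $\widehat m$ from this environment and then projects it onto $[f(a)-\eps,f(a)+\eps]$. It is an interval oracle, and it is stationary if the environment is. The real run agrees with the run against this oracle until a projection first changes an answer. Every query costs at least $1$, so this happens with probability at most $\beta Q\le\alpha$.

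The total error is therefore at most $\delta+2\alpha$. The expected cost of the real run is at most $Q+\beta Q(Q+2)/\alpha\le2Q$, and each unit of cost takes at most $C\log(2/\beta)$ pulls.

\emph{Inequality \eqref{eq:QN}.} Let $\mathsf A$ be an algorithm with at most $N$ pulls in expectation and error at most $\delta$. Take $L=\lceil\log_2((N+2)/\alpha)\rceil$ in \eqref{eq:tune}, so that $\pi_LN\le\alpha$. The interval algorithm $\mathsf B$ runs $\mathsf A$. When $\mathsf A$ pulls $a$, it draws a fresh $J$ and makes the queries
\[
(a,\eps_0),\ (a,\eps_1),\ \dots,\ (a,\eps_{\min\{J,L-1\}})
\]
in this order. If $J<L$, it gives the number \eqref{eq:X} to $\mathsf A$. If $J=L$, it halts with an arbitrary decision. When $\mathsf A$ stops, $\mathsf B$ outputs the same decision.

Fix $f$ and an interval oracle. Define an \emph{ideal environment} that contains the oracle and performs the same steps, except that on $\{J=L\}$ it sets $m_L=f(a)$, returns \eqref{eq:X} and continues.

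We check that it satisfies Assumptions~\ref{as:mean} and~\ref{as:mom}. The oracle learns about $J$ only by seeing whether another query arrives. We may therefore generate a round as follows. First let the oracle answer all $L$ queries, producing $m_0,\dots,m_{L-1}$. Then draw $J$ independently, and reset the oracle to its state after query number $\min\{J,L-1\}$. This has the same law as the actual round. Lemma~\ref{lem:debias}, applied conditionally on the past, now gives both assumptions. If the oracle is stationary, the law of \eqref{eq:X} depends only on $a$, so the environment is stationary.

In the ideal environment, $\mathsf A$ errs with probability at most $\delta$ and makes at most $N$ pulls in expectation. Each $J$ is independent of the event that its round is reached. Hence some $J$ equals $L$ with probability at most $\pi_LN\le\alpha$, and the expected total cost of the queries is at most $6^q(L+1)^qN$. The run of $\mathsf B$ coincides with the ideal run until some $J$ equals $L$, and then stops. This proves \eqref{eq:QN}.
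\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inst}]
Build $\mathsf B$ from $\mathsf A$ as above, with $L=\lceil2\log_2T\rceil$, and answer its queries by Lemma~\ref{lem:catoni} with $\beta=T^{-2}$. Stop after $T$ real pulls, and pull arbitrarily if $\mathsf B$ halts earlier. At most $T$ rounds of $\mathsf A$ and at most $T$ queries are started. So the probability that an interval fails to cover, or that some $J$ equals $L$, is at most $2/T$. This event contributes at most $4$ to the regret.

Otherwise the run is an initial part of $T$ rounds of $\mathsf A$ in the ideal environment built from the projected oracle. There, each pull by $\mathsf A$ causes at most $C(\log T)^{q+1}$ real pulls in conditional expectation, all of the same arm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that the Gaussian algorithm $\mathsf G$ makes exactly $N$ pulls.

(a) When $\mathsf G$ asks for an arm $a$, pull it $s$ times, clip the average to $[-2,2]$, add an independent $Z\sim\mathcal N(0,1)$, and give the result to $\mathsf G$. Work conditionally on the past. Let $S$ and $U$ be the errors of the average before and after clipping. Then $\E S=0$, and $\E|S|^p\le2s^{1-p}$ by \eqref{eq:vbe}. Since $|f(a)|\le1$, we have $U=S$ when $|S|\le1$, and always $|U|\le\min\{|S|,3\}$ and $|U-S|\le|S|$. Thus
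\[
|\E U|\le\E|S|^p\le2s^{1-p},\qquad \E U^2\le3\,\E|S|^p\le6s^{1-p}.
\]
With $U'$ an independent copy of $U$, the $\chi^2$ divergence of the law of $U+Z$ from that of $Z$ is
\[
\E e^{UU'}-1\le(\E U)^2+e^9(\E U^2)^2\le Cs^{2-2p}.
\]
This also bounds the Kullback--Leibler divergence. By convexity, the bound persists when we condition only on what $\mathsf G$ has seen. By the chain rule, the divergence of the simulated transcript from the Gaussian one is at most $CNs^{2-2p}$. This is at most $\alpha^2$ for $s=\lceil C(N/\alpha^2)^{(q-1)/2}\rceil$. Pinsker's inequality then bounds the total variation distance by $\alpha$.

(b) Let $I=\lceil\log_2(\sqrt N/\alpha)\rceil$, and for $0\le j\le I$ put
\[
r_j=2^{-j},\qquad k_j=\big\lceil4(I+1)Nr_j^2\alpha^{-2}\log(D_1/\alpha)\big\rceil.
\]
The algorithm keeps a set $V$ containing $f$, initially $\cM$, and works in epochs. In an epoch, let $\bar f(a)$ be a median of the values $g(a)$, $g\in V$. Let $\rho$ be the law of the arm pulled in a uniformly random round when $\mathsf G$ receives Gaussian observations with mean function $\bar f$. Sampling from $\rho$ needs no queries.

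For each $j$, draw $k_j$ arms from $\rho$ and query each with radius $r_j/4$. If an answer differs from $\bar f(a)$ by more than $r_j/2$, then $f(a)\ne\bar f(a)$ and we know on which side it lies. Keep only the $g\in V$ that lie strictly on this side, which at least halves $V$, and start a new epoch. If no answer differs by that much, simulate $\mathsf G$ afresh on $\bar f$ and output its decision.

There are at most $D_1$ epochs. Since $q\ge2$, each costs at most
\[
\sum_jk_j(4/r_j)^q\le C(I+1)^2\log(D_1/\alpha)\,(N/\alpha^2)^{q/2}.
\]

Call an epoch \emph{accurate} if $\E_\rho(f-\bar f)^2\le2\alpha^2/N$. As $|f-\bar f|\le2$,
\[
\E_\rho(f-\bar f)^2\le r_I^2+\sum_{j=0}^I4r_j^2\,\rho\big(|f-\bar f|>r_j\big),
\]
and $r_I^2\le\alpha^2/N$. So in an epoch that is not accurate, some $j$ has
\[
\rho\big(|f-\bar f|>r_j\big)\ge\frac{\alpha^2}{4(I+1)Nr_j^2}.
\]
With probability at least $1-\alpha/D_1$, one of the $k_j$ draws is such an arm, and any valid answer for it starts a new epoch. Hence the last epoch is accurate with probability at least $1-\alpha$.

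In an accurate epoch, the divergence of the Gaussian transcript under $\bar f$ from that under $f$ is $\frac N2\E_\rho(f-\bar f)^2\le\alpha^2$. By Pinsker's inequality, the simulated decision is acceptable for $f$ with probability at least $1-\delta-\alpha$.
\end{proof}

The lower bounds share one construction. For an even integer $\ell\ge2$, put
\[
b=16\sqrt{\ell/n},\qquad\gamma=(2b)^q,
\]
and assume that $b\le1/2$. Given $x\in\{\pm1\}^n$, call $y\in\{\pm1\}^n$ \emph{good} if $\ip yx\ge4\sqrt{\ell n}=bn/4$. There are $n$ \emph{probe arms}, with means $bx_1,\dots,bx_n$.

Under Gaussian noise, pull each probe once and let $y$ be the vector of signs. The variables $y_ix_i$ are independent with mean $2\Phi(b)-1\ge b/2$, where $\Phi$ is the normal distribution function. Hoeffding's inequality gives
\begin{equation}\label{eq:gauss}
\Pr[y\text{ is not good}]\le e^{-b^2n/32}=e^{-8\ell}.
\end{equation}

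In the heavy-tailed environment, probe $i$ returns $bx_i/\gamma$ with probability $\gamma$ and $0$ otherwise. Its mean is $bx_i$ and its $L^p$ norm is $b\gamma^{-1/q}=1/2$, so Assumption~\ref{as:mom} holds. All other arms will be noiseless. This environment is stationary.

\begin{lemma}[Guessing game]\label{lem:game}
Let $1\le k\le\sqrt n$, and let $x$ be random, with any $k+\ell$ of its coordinates independent and uniform. In each of $T$ rounds a player either pulls a probe, or proposes a vector $y$ and receives no feedback. If at most $T'$ proposals are made, the probability that one of them is good is at most $T\gamma/k+T'3^{-\ell}$.
\end{lemma}

\begin{proof}
More than $k$ probes return a nonzero value with probability at most $T\gamma/k$. Consider a proposal $y$ made when at most $k$ coordinates have been revealed. Given the history, the law of $x$ is its prior conditioned on these coordinates, so any $\ell$ of the others are independent and uniform. Their contribution to $\ip yx$ thus has $\ell$th moment at most $(\ell n)^{\ell/2}$. The revealed coordinates contribute at most $k\le\sqrt{\ell n}$. So $y$ is good only if the others contribute at least $3\sqrt{\ell n}$, which has conditional probability at most $3^{-\ell}$.
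\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In each part we choose $k$ and $\ell$ and set $T=\lfloor k/(10\gamma)\rfloor$. An algorithm with at most $N$ pulls in expectation makes $T$ or more with probability at most $N/T$. We will show that it succeeds using fewer than $T$ pulls with probability at most $1/4$, on average over a random instance. Error at most $1/3$ then forces $N\ge cT$, which is the stated bound.

(a) Take $\ell=2$, $k=\lfloor\sqrt n\rfloor$ and $x$ uniform. The only arms are the probes, and the acceptable decisions are the good vectors. The Gaussian claim is \eqref{eq:gauss}. Lemma~\ref{lem:game} with $T'=1$ bounds the success probability by $1/10+1/9<1/4$.

(b) Take $\ell=2\lceil(q+1)\log n\rceil$. Since $T\le n^{(q+1)/2}$, we have $T3^{-\ell}\le1/10$. Let
\[
k=\min\big\{\lfloor\sqrt n\rfloor,\ \lfloor D/\log_2(2n)\rfloor-\ell\big\}\ge c\min\{\sqrt n,D/\log n\}.
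\]
Choose a field whose size is a power of two in $[n,2n)$. Evaluate a uniformly random polynomial of degree less than $k+\ell$ at $n$ distinct points, and let $x_i$ be given by one fixed bit of the $i$th value. Any $k+\ell$ coordinates of $x$ are then independent and uniform, and $x$ takes at most $(2n)^{k+\ell}\le2^D$ values.

Add one arm for every $y\in\{\pm1\}^n$, with mean $1$ if $y$ is good and $0$ otherwise. The best arms are the good vectors, and $x$ is one of them. The Gaussian claim is again \eqref{eq:gauss}. In the heavy-tailed environment the new arms return $0$ until a good one is pulled. Treating these pulls and the final decision as proposals, Lemma~\ref{lem:game} bounds the success probability by $1/5$.

(c) Take $\ell$ as in (b), $k=\lfloor\sqrt n\rfloor$ and $x$ uniform. We hide the table of part (b) in a graph with random vertex names, a device familiar from \cite{childs}. Let $R=100T^2$. The \emph{states} are the triples of integers $(i,s,r)$ with $0\le i\le n$, $|s|\le i$ and $1\le r\le R$. Let $M$ be their number, and let $W$ be the least power of two that is at least $100TM$. Give the states distinct, uniformly random \emph{names} in $\{1,\dots,W\}$, subject to the root $(0,0,1)$ being named $1$.

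For $i<n$ and $\sigma\in\{\pm1\}$, the $\sigma$-\emph{successor} of $(i,s,r)$ is $(i+1,\,s+\sigma x_{i+1},\,r')$. Here $r'$ is uniform on $\{1,\dots,R\}$, drawn independently for each state and sign. Following the signs $y_1,\dots,y_n$ from the root leads to a state of the form $(n,\ip yx,r)$.

Besides the probes there are two kinds of arms.
\begin{itemize}
\item For each $w\le W$, sign $\sigma$ and $j\le\log_2W$, a \emph{pointer arm}. If $w$ names a state with $i<n$, its mean is half the $j$th binary digit of the name of the $\sigma$-successor. Otherwise its mean is $0$.
\item For each $w\le W$, a \emph{prize arm}. Its mean is $1$ if $w$ names a state $(n,s,r)$ with $s\ge bn/4$, and $0$ otherwise.
\end{itemize}
There are at most $n^C$ arms, and the best ones are the prize arms of mean $1$. The class $\cM$ consists of all mean functions obtained in this way.

The Gaussian algorithm finds $y$ as in \eqref{eq:gauss} and follows it from the root, reading each digit of each name with $C\log n$ pulls. This takes $Cn\log^2n$ pulls and errs with probability at most $1/10$.

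For the lower bound, count the final decision as a pull, and help the algorithm by letting a pointer arm reveal the whole name of the successor, or that there is none. Call a name \emph{discovered} if it is $1$ or has been revealed in this way. Expose the names and successors only as they are needed, and consider two bad events.
\begin{itemize}
\item A pull involves an undiscovered name that belongs to a state. Fewer than $2T$ names have been discovered or ruled out before any pull, and the unexposed states have uniformly random names among the rest. So each pull has this outcome with conditional probability at most $M/(W-2T)$.
\item A newly exposed successor is a state that was already discovered. Its index $r'$ is uniform, so this has conditional probability at most $T/R$.
\end{itemize}
Over $T$ pulls, these events have total probability at most $0.03$.

Until one of them occurs, every undiscovered name turns out to be unused. Every new successor has a uniformly random name among those not yet discovered or ruled out, whatever the value of $x$. The discovered names form a tree, so each one at depth $n$ has a unique path $y$ from the root, and its prize arm has mean $1$ exactly when $y$ is good. A player of the guessing game can therefore produce all these answers from private randomness, and treat a pull of such a prize arm as a proposal of $y$. This couples the algorithm to the player until a bad event or a good proposal occurs. By Lemma~\ref{lem:game}, the success probability is at most $0.2+0.03<1/4$.
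\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:price}]
For the upper bounds, use Theorem~\ref{thm:upper} with $\delta=1/10$ and $\alpha=1/20$. Part (a) always applies. When $D\le\sqrt N$, combine part (b) with \eqref{eq:NQ}; the total error is $\delta+4\alpha<1/3$. The lower bounds are Theorem~\ref{thm:lower}(a) and (b) with $n=N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regret}]
Note that $p/(2p-1)=q/(q+1)$. Use the simulation of Theorem~\ref{thm:upper}(a) with $\alpha=1/10$, and with the least $N$ for which $sN\ge T$. Then $N\le CT^{2/(q+1)}$. The simulated transcript is within total variation $1/10$ of the Gaussian one, and each of its arms is pulled $s$ times. With probability $0.8$, the regret is at most $sB\sqrt N\le CBT^{q/(q+1)}$.

For the converse, use the arms of Theorem~\ref{thm:lower}(b) with $k=\lfloor\sqrt n\rfloor$ and $x$ uniform, but give the good arms mean $2b$. Take the least $n\ge C$ with $\lfloor k/(10\gamma)\rfloor\ge T$. Then $T$ is of order $\sqrt n\,b^{-q}$ and $\log n$ is of order $\log T$. As $\sqrt n\ge1/b$, we get $b\ge cT^{-1/(q+1)}$.

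The Gaussian algorithm pulls each probe once and then commits to $y$. By \eqref{eq:gauss}, its expected regret at time $t\le T$ is at most
\[
3b\min\{t,n\}+2bte^{-8\ell}\le3b\sqrt{nt}+1\le C\sqrt{t\log T}.
\]
In the heavy-tailed environment, Lemma~\ref{lem:game} shows that with probability at least $4/5$ no good arm is pulled by time $T$. Every other arm has gap at least $b$. So the expected regret, averaged over $x$, is at least $4bT/5\ge cT^{q/(q+1)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Let $H=\Delta d\le1$ and $g(x)=H\|x\|^2/2$. For a unit vector $w$, define the convex function
\[
f_w(x)=\sup\Big\{\ip sx-\frac{\|s\|^2}{2H}\ :\ \ip sw-\frac{\|s\|^2}{2H}\le-2\Delta\Big\}.
\]
Then $f_w\le g$ and $f_w(w)\le-2\Delta$. The choice $s=-2\Delta w$ shows that $f_w\ge-1$ on the ball.

Let $\kappa^2=4q\log(d/\Delta)$, and call a point $x$ of the ball \emph{typical} if $\ip xw\le\kappa\|x\|/\sqrt d$. For uniformly random $w$, a fixed $x$ is atypical with probability at most $e^{-\kappa^2/2}=(\Delta/d)^{2q}$. For typical $x$, take $s=Hx-tw$ with $t=\Delta(\kappa^2+4)$. Since $\ip xw\le1/2$ for large $d$,
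\[
\ip sw-\frac{\|s\|^2}{2H}\le H\Big(\ip xw-\frac{\|x\|^2}2\Big)-\frac t2\le\frac{\Delta\kappa^2}2-\frac t2=-2\Delta.
\]
So $s$ is feasible, and $f_w(x)\ge g(x)-\eps_*$, where
\[
\eps_*=\frac{t^2}{2H}=\frac{\Delta(\kappa^2+4)^2}{2d}\in[\Delta/d,\Delta).
\]
In particular, a typical point is not a $\Delta$-minimizer.

Consider the stationary oracle that answers $g(x)$ whenever this is allowed, and $f_w(x)$ otherwise. An interval algorithm whose cost stays below $\eps_*^{-q}$ makes at most $(d/\Delta)^q$ queries, all of radius above $\eps_*$. As long as its queries are typical, its answers are those of $g$, which do not depend on $w$. A union bound along the run with these answers shows that all its queries and its output are typical with probability at least $0.9$.

An interval algorithm with expected cost $Q$ therefore succeeds with probability at most $Q\eps_*^q+0.1$. This gives $\sQ_p^\st(1/2)\ge c\,\eps_*^{-q}$, and the stationary form of \eqref{eq:QN} completes the proof.
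\end{proof}

\end{document}
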